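\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Lg}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\zz}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Approximating pressure in subpolynomial time]{Approximating pressure and entropy in subpolynomial time for $\zz^2$ Gibbs states with weak spatial mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nearest-neighbor interactions on strongly irreducible $\zz^2$ shifts of finite type, and assume only exponential weak spatial mixing. We prove that differences of pressures of consecutive strips converge exponentially fast to the pressure. We then prove that the pressure, and the entropy of the Gibbs state, can be computed to within $\epsilon$ in time $\exp(O(\sqrt{\log(1/\epsilon)}))$. Earlier bounds were polynomial in $1/\epsilon$, even for the hard square shift. Finally, we show that reducing the exponent to $o(\sqrt{\log(1/\epsilon)})$ would allow the Wang tilings of a $k\times k$ square to be counted in time $2^{o(k)}$ for every tile set.
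\end{abstract}
\maketitle

\section{Introduction}

The pressure $P$ of an interaction on a shift of finite type (SFT) is the exponential growth rate of the total weight of the configurations on large boxes. For the zero interaction it is the topological entropy. In one dimension $P$ is the logarithm of an eigenvalue. In two dimensions there is rarely a formula, and one asks instead how many steps are needed to find $n$ binary digits of $P$. The usual test case is the hard square shift $\mathcal H$, which consists of the $0$--$1$ configurations on $\zz^2$ without adjacent $1$s.

A natural approach is to use the largest eigenvalue $\lambda_n$ of the transfer matrix of a strip of height $n$. Pavlov \cite{Pa} showed that for $\mathcal H$ the differences $\log\lambda_{n+1}-\log\lambda_n$ converge to $P$ exponentially fast. Marcus and Pavlov \cite[Theorems 7.2 and 8.1]{MP1} extended this to nearest-neighbor interactions on strongly irreducible SFTs satisfying the condition $q<p_c$ of van den Berg and Maes \cite{vdBM}. They deduced that $n$ digits of $P$ can be found in $2^{O(n)}$ steps.

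A second approach, due to Gamarnik and Katz \cite{GK}, expresses $P$ through conditional probabilities. It applies under strong spatial mixing together with a combinatorial hypothesis \cite{MP2,Br,WYZ}, and also to some models with several phases \cite{ABMP}. It again takes $2^{O(n)}$ steps, and we know of no better published bound, even for $\mathcal H$.

Much more is believed to be possible. Baxter's corner transfer matrix method \cite{Ba} is expected to produce $n$ terms of a series expansion in $2^{O(\sqrt n)}$ steps, although this has not been proved (see \cite{Ch}). For two other problems there are rigorous results in this direction. Zbarsky \cite{Zb} counts planar self-avoiding walks of length $n$ in time $2^{O(\sqrt{n\log n})}$, and \cite{FFS} gives a subpolynomial algorithm for the free energy of quantum spin chains.

In this paper we weaken the hypothesis of \cite{MP1} and reduce the running time. We keep strong irreducibility, and replace $q<p_c$ by exponential \emph{weak} spatial mixing. Theorem~\ref{strips} states that, for all globally admissible periodic boundary rows,
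\[
\log\lambda_n=nP+c+O(e^{-Rn})\quad\text{for some }c\text{ and some }R>0 .
\]
Weak mixing in $\zz^2$ is known to imply strong mixing on squares when there are no hard constraints \cite{MOS}, or when a finite energy condition holds \cite{Ott}. We assume neither, and do not use strong mixing.

Our main result is Theorem~\ref{main}. Under the same hypothesis, \emph{$n$ digits of $P$, and of the entropy of the Gibbs state, can be computed deterministically in $2^{O(\sqrt n)}$ steps.} This is the rate predicted for corner transfer matrices, although our algorithm is not Baxter's.

The main step is Theorem~\ref{rank}. Regard the partition function of a rectangle as a matrix indexed by the configurations on two complementary arcs of its boundary. We cut the rectangle into $s$ thin wedges, and show that each contributes a factor of Hilbert--Schmidt norm $e^{O(s)}$. The product of these factors is then within $e^{-s^2}$ of a matrix of rank $e^{O(s)}$. The use of wedges is suggested by Baxter's method, and trading rank against error in a product is reminiscent of the area law of \cite{AKLV}. The algorithm repeatedly doubles a rectangle and compresses the result by the procedure of \cite{Os}. Such schemes are familiar in numerical work (see for instance \cite{MaP}); our contribution is the error analysis.

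Section~\ref{lower} shows that the exponent $\sqrt n$ cannot be lowered unless Wang tilings can always be counted substantially faster than by transfer matrices. This is a reduction, not an unconditional lower bound. Section~\ref{examples} applies the results to the hard-core, Ising and Potts models, and shows that Theorem~\ref{strips} is false with no mixing hypothesis.

\section{Definitions and preliminaries}

Distances in $\zz^2$ are $\ell^1$ distances, and $\partial S$ is the set of sites at distance $1$ from $S$. Intervals consist of integers. The \emph{frame} $\Fr(R)$ of a rectangle $R=[0,m_1]\times[0,m_2]$ is the set of sites on its four sides. We call $R$ \emph{balanced} if $1/2\le m_1/m_2\le2$.

Let $X\subseteq\A^{\zz^2}$ be a nonempty nearest-neighbor (n.n.) SFT, with shift action $\sigma$. A configuration is \emph{locally admissible} if it obeys the adjacency rules, and \emph{globally admissible} if it extends to a point of $X$. We write $\Lg_S(X)$ for the set of globally admissible configurations on $S$. Note that a locally admissible configuration on $S\cup\partial S$ is globally admissible as soon as its restriction to $\partial S$ is.

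Throughout, $X$ is \emph{strongly irreducible} with filling distance $L$. This means that globally admissible configurations on two sets at distance greater than $L$ always have a common extension in $X$. (By compactness, the sets may be infinite.) Such an $X$ contains a doubly periodic point \cite{Wa}.

A \emph{n.n. interaction} $\Phi$ assigns real energies, invariantly under translation, to symbols and to allowed horizontal and vertical pairs. For finite $S$ and $\delta\in\Lg_{\partial S}(X)$, let $\Lambda_S^\delta$ be the probability distribution on the locally admissible fillings of $S$ which is proportional to $e^{-E}$, where $E$ is the total energy of the sites in $S$ and the edges meeting $S$. A \emph{Gibbs state} is a measure on $X$ with these conditional distributions.

Put
\[
f(x)=-\Phi(x|_{\{0\}})-\Phi(x|_{\{0,e_1\}})-\Phi(x|_{\{0,e_2\}}).
\]
The \emph{weight} $W(x)$ of a locally admissible $x\in\A^R$ is the product of $e^{f(\sigma_vx)}$ over the lower left corners $v$ of the unit squares of $R$. Other configurations have weight $0$. Weights multiply when $R$ is divided into two rectangles sharing a side. Let $Z(R)=\sum_{x\in\Lg_R(X)}W(x)$. The \emph{pressure} is
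\[
P=\lim_{n\to\infty} n^{-2}\log Z([0,n]^2),
\]
and $P=h(\mu)+\int f\,d\mu$ for some translation-invariant Gibbs state $\mu$, where $h$ denotes entropy \cite{Ru}.

\begin{definition}
$\Phi$ has \emph{(exponential) weak spatial mixing}, or WSM, if there are $C_0,\gamma>0$ such that for all finite $U\subseteq S$ and all $\delta,\delta'\in\Lg_{\partial S}(X)$, the marginals of $\Lambda^\delta_S$ and $\Lambda^{\delta'}_S$ on $U$ are at variational distance at most $C_0|U|e^{-\gamma\dist(U,\partial S)}$.
\end{definition}

WSM implies that the Gibbs state is unique. \emph{In Sections~\ref{wsm}--\ref{comp} we assume that $\Phi$ has WSM.} Constants implicit in $O(\cdot)$ depend only on $X$, $C_0$, $\gamma$, an upper bound for $|\Phi|$, and the period of any boundary rows.

Grouping sites into $p_1\times p_2$ blocks gives a new n.n. SFT and a new n.n. interaction, the \emph{higher power code}. This multiplies pressure and entropy by $p_1p_2$. It preserves strong irreducibility and WSM, since sets of blocks are sets of sites and distances change by at most a constant factor.

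\section{Weak spatial mixing}\label{wsm}

Let $q$ be the largest variational distance between two of the single-site distributions $\Lambda^\delta_{\{0\}}$, and let $p_c>1/2$ be the site percolation threshold of $\zz^2$. By \cite[Theorem 1]{vdBM}, $\Lambda^\delta_S$ and $\Lambda^{\delta'}_S$ can be coupled so that the probability of a disagreement in $U$ is at most the probability that site percolation of density $q$ joins $U$ to $\partial S$. For $q<p_c$, connection probabilities decay exponentially \cite{AB,Me}. So the hypothesis of \cite{MP1} implies WSM, with constants depending only on $q$. Exponential strong spatial mixing also implies WSM, by coupling the sites of $U$ one at a time.

We use WSM mainly through the following form of Alexander's theorem on ratio weak mixing \cite{Al}. We include a short proof.

\begin{proposition}\label{ratio}
There is $\kappa>0$ such that if $U\subseteq S$ are finite and $\dist(U,\partial S)\ge\kappa\log(2|U|)$, then $\Lambda^\delta_S(u)\le2\Lambda^{\delta'}_S(u)$ for all $u\in\A^U$ and $\delta,\delta'\in\Lg_{\partial S}(X)$.
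\end{proposition}

\begin{proof}
Let $r=\dist(U,\partial S)$, and let $\Gamma$ be the set of sites at distance $\lfloor r/2\rfloor$ from $U$. Then $|\Gamma|\le2r|U|$. Assume $\Lambda^\delta_S(u)>0$, and let $\pi,\pi_0,\pi_1$ be the marginals on $\Gamma$ of $\Lambda_S^\delta(\,\cdot\mid u)$, $\Lambda_S^\delta$ and $\Lambda_S^{\delta'}$. Each is an average of marginals of distributions $\Lambda^\eta_{S\setminus U}$. Their mutual distances are therefore at most $2C_0r|U|e^{-\gamma\lfloor r/2\rfloor}$, which is at most $1/15$ if $\kappa$ is large.

The set $G=\{y:\pi_1(y)\ge\frac34\pi_0(y)>0\}$ thus has $\pi_0(G)\ge11/15$, and so $\pi(G)\ge2/3$. Since $\Gamma$ separates $U$ from $\partial S$, for $y\in G$ we have
\[
\Lambda^{\delta'}_S(u\mid y)=\Lambda^\delta_S(u\mid y)=\Lambda_S^\delta(u)\,\pi(y)/\pi_0(y).
\]
Multiplying by $\pi_1(y)$ and summing over $G$ gives $\Lambda^{\delta'}_S(u)\ge\frac34\cdot\frac23\Lambda^\delta_S(u)$.
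\end{proof}

\section{Exponential approximation of pressure}

Let $t$ and $b$ be globally admissible constant rows, and let $n>L$. A \emph{column} is a configuration on $\{0\}\times[0,n]$ with the symbol of $b$ at the bottom and that of $t$ at the top. Let $T_n(c,d)$ be the weight of the configuration on $[0,1]\times[0,n]$ with columns $c$ and $d$, and let $\lambda_n=\lambda(T_n)$, where $\lambda(\cdot)$ denotes spectral radius.

For rows of period $p$, we pass to the $p\times1$ higher power code and let $\lambda_n$ be the $p$th root of the resulting eigenvalue. Apart from this root, a shift of index and a constant factor, these are the eigenvalues of \cite{MP1}.

We view $T_n$ as a weighted directed graph. A \emph{component} is a strongly connected component containing a cycle. A path is \emph{extendable} if it is globally admissible as a configuration on a rectangle. Any part of a bi-infinite path is extendable, because the half-planes beyond $t$ and $b$ can be filled independently. In particular, paths inside a component are extendable. Let $Z_n(N)$ be the total weight of the extendable paths with $N$ steps.

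Fix $z\in X$, and call a column a \emph{seam} if it agrees with $z$ on $\{0\}\times[L+1,n-L-1]$. There are at most $K=|\A|^{2L}$ seams. Put $\ell=(K+1)(2L+2)$. Under our hypothesis $T_n$ need not be irreducible, but seams provide a substitute.

\begin{proposition}\label{seams}
\begin{enumerate}
\item Every component contains a seam, and any two of its columns are joined by a path of fewer than $\ell$ steps.
\item The entries of the right Perron eigenvector of a component have ratios at most $e^{O(n)}$.
\item $\lambda_n^N\le Z_n(N)\le e^{O(n)}(N+1)^{2K}\lambda_n^N$ for all $N\ge1$.
\item $\log Z([0,n]^2)=n\log\lambda_n+O(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider an extendable path with $2L+2$ steps. Its frame is at distance greater than $L$ from $\{L+1\}\times[L+1,n-L-1]$. By strong irreducibility, there is a path with the same length and the same ends whose middle column is a seam.

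Given an extendable path with $\ell$ steps, make this replacement in each of $K+1$ consecutive subpaths. Two of the new seams coincide. So we obtain a path with $\ell$ steps and the same ends, containing a cycle which passes through a seam and through a column of the original path.

Applied inside a component, this shows that the component contains a seam. It also shows that any path there with at least $\ell$ steps can be shortened. This proves (1).

Let $B$ be the matrix of a component and $v$ its Perron eigenvector. Positive entries of $B$ lie between $e^{-O(n)}$ and $e^{O(n)}$, and so does $\lambda(B)$. Now (2) follows from (1) and the inequality $\lambda(B)^kv_c\ge B^k(c,d)v_d$. Consequently the sum of the entries of $B^k$ lies between $\lambda(B)^k$ and $e^{O(n)}\lambda(B)^k$. Taking a component with $\lambda(B)=\lambda_n$ gives the lower bound in (3).

For the upper bound, note that a path visits each component during a single interval of time, and that there are at most $K$ components. By the second paragraph, every extendable path with $\ell$ steps meets a component. Thus all but $O(1)$ steps of an extendable path lie inside components. There are $O((N+1)^{2K})$ choices for the time intervals. For each choice, the total weight is at most $e^{O(n)}\lambda_n^N$.

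Finally, every globally admissible configuration on $[0,n]\times[L+1,n-L-1]$ can be joined to $t$ and $b$. So $Z_n(n)\le Z([0,n]^2)\le e^{O(n)}Z_n(n)$, and (4) follows from (3).
\end{proof}

\begin{theorem}\label{strips}
Let $\Phi$ be a n.n. interaction with WSM on a strongly irreducible n.n. $\zz^2$-SFT, and let $t,b$ be globally admissible periodic rows. There are $c\in\mathbb R$ and $R>0$ such that
\[
\log\lambda_n=nP+c+O(e^{-Rn}).
\]
In particular, $\log\lambda_{n+1}-\log\lambda_n=P+O(e^{-Rn})$.
\end{theorem}

\begin{proof}
By passing to a higher power code, we may assume that $t$ and $b$ are constant. Let $\lambda'_m$ and $Z'_m$ refer to the strip with the row $t$ at both the top and the bottom. Take $n$ large, $n\le m\le3n$, $k\in\{n,n+1\}$, and $N=\lfloor e^{n/\kappa}/2\rfloor$.

Choose an extendable path with $N$ steps in the strip of height $k+m$, with probability proportional to its weight. Let $\pi_k$ be the probability that it agrees with $t$ on $U=[n,N-n]\times\{k\}$. The set $S=\{v:\dist(v,U)<n\}$ avoids the frame, so $\pi_k$ is an average of numbers $\Lambda^\delta_S(t|_U)$. By Proposition~\ref{ratio} and translation invariance, $\pi_n$ and $\pi_{n+1}$ differ by a factor of at most $2$.

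We claim that
\[
(\lambda_k\lambda'_m)^N\le\pi_k\,Z_{k+m}(N)\le e^{O(n^2)}Z_k(N-2n)\,Z'_m(N-2n).
\]
For the first inequality, take paths in components of largest eigenvalue of the two smaller strips, and stack them along their common row $t$. The result is part of a bi-infinite path, so it is extendable. For the second, discard $n$ columns at each end and cut along $U$.

Since $\log N=O(n)$, Proposition~\ref{seams}(3) now gives
\[
N(\log\lambda_k+\log\lambda'_m-\log\lambda_{k+m})=\log\pi_k+O(n^2).
\]
Put $D_n=\log\lambda_{n+1}-\log\lambda_n$. Subtracting the cases $k=n$ and $k=n+1$, we get $D_{n+m}-D_n=O(n^2/N)=O(e^{-Rn})$, where $R=1/(2\kappa)$.

Any $j\ge2n$ can be reached from $n$ by steps which multiply the index by a factor between $2$ and $4$. Summing the errors gives $D_j-D_n=O(e^{-Rn})$. So $D_n$ converges at this rate, and its limit is $P$ by Proposition~\ref{seams}(4). Summing $D_n-P$ over $n$ completes the proof.
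\end{proof}

\section{Low-rank approximation of partition functions}

In this section and the next we assume, after passing to a higher power code, that $X$ contains the constant point $0^{\zz^2}$.

For $F:\A^k\to\mathbb R$ and $0<j<k$, the $j$th \emph{unfolding} $F^{(j)}$ is the matrix of values of $F$, with rows indexed by the first $j$ symbols and columns by the rest. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for entrywise norms, so $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The Euclidean operator norm is $\|\cdot\|_{\rm op}$.

List the frame of $R$ counterclockwise, starting at $(0,0)$. For $u\in\A^{\Fr(R)}$, define
\[
F_R(u)=\mathbf 1\big[u\in\Lg_{\Fr(R)}(X)\big]\sum_{x\in\A^R:\ x|_{\Fr(R)}=u}W(x).
\]
Then $\|F_R\|_1=Z(R)$. The indicator is needed because WSM says nothing about boundaries which are not globally admissible. We first show that the indicator has a simple structure. Our \emph{automata} read words of a fixed length, and their transitions may depend on the position.

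\begin{proposition}\label{automaton}
For balanced $R$, the set $\Lg_{\Fr(R)}(X)$ is recognized by a deterministic automaton with $O(1)$ states, which can be constructed in time polynomial in the perimeter.
\end{proposition}

\begin{proof}
By strong irreducibility, $u$ is globally admissible if and only if it has a locally admissible extension which is $0$ at all sites farther than $L$ from the frame. Assign each site within distance $L$ of the frame to a nearest frame site. This divides these sites into cells of bounded size. Adjacent cells belong to frame sites at distance at most $2L+1$, and these are $O(1)$ apart in the cyclic order because $R$ is balanced.

A nondeterministic automaton can guess the contents of the cells in order and check the adjacency rules, remembering only the first $O(1)$ cells and the latest $O(1)$ cells. Now apply the subset construction.
\end{proof}

\begin{theorem}\label{rank}
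Let $s\ge1$ be an integer, and let $R$ be a balanced rectangle with $m_1,m_2\le s^2$. Every unfolding of $F_R$ is within $e^{-s^2}Z(R)$, in the norm $\|\cdot\|_2$, of a matrix of rank $e^{O(s)}$.
\end{theorem}

\begin{proof}
Let the rows be indexed by the arc $I$, running from $(0,0)$ to $p=(p_1,p_2)$, and let $I'$ be the rest of the frame. We may assume that $p\ne(0,0)$, and that $p$ is on the bottom or right side. (Otherwise, interchange the axes and use the arc $I'\cup\{(0,0)\}$. Moving one site between the row and column indices changes ranks by a factor of at most $|\A|$.)

Classifying frames by the state of the automaton after it reads $I$ partitions $\Lg_{\Fr(R)}(X)$ into $O(1)$ product sets. It suffices to treat each nonempty one separately. Fix one, and let $\nu$ be the probability measure proportional to $W$ on configurations with frame in this set. We must approximate the joint distribution of $x|_I$ and $x|_{I'}$ under $\nu$ to within $e^{-s^2}$.

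\smallskip\noindent\emph{The wedges.}
For $y\in[0,p_1]$ and $i\in[0,s]$, put $\rho(y)=\min(y,p_1-y)$ and
\[
g_i(y)=\frac{p_2}{p_1}\,y+\frac18\Big(1+\frac is\Big)\rho(y),\qquad
S_i=\{v\in R:\ v_1\le p_1,\ v_2\le g_i(v_1)\}.
\]
The slopes of $g_i$ are at most $9/4$ in absolute value. Also $g_i(y)\ge\rho(y)/8$ and, since $m_2/p_1\ge1/2$, we have $m_2-g_i(y)\ge(p_1-y)/4$. The sets $S_i$ increase with $i$, contain $I$ and avoid $I'$.

Let $\Gamma_i$ be the set of sites of $S_i$ with a neighbor in $R\setminus S_i$. The density of $\nu$ is a product of site terms, edge terms, a function of $x|_I$ and a function of $x|_{I'}$. Hence $x|_{S_i}$ and $x|_{R\setminus S_i}$ are independent given $x|_{\Gamma_i}$. Since $\Gamma_j\cap S_i\subseteq\Gamma_i$ for $j>i$, the sequence
\begin{equation}\label{chain}
x|_I,\ x|_{\Gamma_0},\ x|_{\Gamma_1},\ \dots,\ x|_{\Gamma_s},\ x|_{I'}
\end{equation}
is a Markov chain.

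Every $v\in\Gamma_i$ satisfies $g_i(v_1)-3<v_2\le g_i(v_1)$, so $\Gamma_i$ has at most three sites on each vertical line. Since $g_i-g_{i-1}=\rho/(8s)$, the bounds above give
\begin{equation}\label{far}
\dist\big(v,\ \Gamma_{i-1}\cup\Fr(R)\big)\ge\frac{\rho(v_1)}{24s}-3\qquad(v\in\Gamma_i,\ i\ge1).
\end{equation}

\smallskip\noindent\emph{One wedge.}
Fix $i\ge1$. Put $r_k=\lceil\kappa\log(6\cdot8^k)\rceil$, and choose a constant $k_0$ such that $2^k/24-3\ge r_k$ for all $k\ge k_0$. For each $k\ge k_0$, divide the set $\{y:2^ks\le\rho(y)<2^{k+1}s\}$ into at most $2(4^{-k}s+1)$ intervals of at most $8^k$ integers each. Delete $r_k$ integers from both ends of each interval. The sites of $\Gamma_i$ whose first coordinate lies in what remains of an interval form a \emph{piece}.

Only $O(1+\log s)$ values of $k$ occur, so the number $M$ of pieces is $O(s)$. The set $\Gamma''$ of sites of $\Gamma_i$ in no piece has size
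\[
O\Big(2^{k_0}s+\sum_kr_k(4^{-k}s+1)\Big)=O(s).
\]

A piece $U$ at scale $k$ has at most $3\cdot8^k$ sites. By \eqref{far} and the deletions, the set $S=\{v:\dist(v,U)<r_k\}$ avoids the frame, $\Gamma_{i-1}$ and all other pieces. So if we condition $\nu$ on any part of $\Gamma_{i-1}$ and of the other pieces, the distribution on $U$ is an average of marginals of the $\Lambda^\delta_S$. Proposition~\ref{ratio} applies to these.

Let $\alpha=x|_{\Gamma_{i-1}}$, and write $\beta=x|_{\Gamma_i}$ as $(\beta',\beta'')$, where $\beta''=x|_{\Gamma''}$. Revealing the pieces one at a time gives $\nu(\beta'\mid\alpha)\le2^M\nu(\beta')$. Therefore
\[
\frac{\nu(\alpha,\beta)}{\nu(\alpha)\nu(\beta)}\le\frac{\nu(\beta'\mid\alpha)}{\nu(\beta')\,\nu(\beta''\mid\beta')}\le\frac{2^M}{\nu(\beta''\mid\beta')}.
\]
Define $Q_i(\alpha,\beta)=\nu(\alpha,\beta)/\sqrt{\nu(\alpha)\nu(\beta)}$, for $\alpha$ and $\beta$ of positive probability. Taking expectations in the last display gives
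\[
\|Q_i\|_2^2\le2^M|\A|^{|\Gamma''|}\le H,\qquad\text{where }H=e^{O(s)}\text{ does not depend on }i.
\]

\smallskip\noindent\emph{The product.}
Define $Q_0$ and $Q_{s+1}$ in the same way for the first and last steps of \eqref{chain}. Both have operator norm at most $1$, by the Cauchy--Schwarz inequality. The joint distribution of $x|_I$ and $x|_{I'}$ is the matrix
\[
D^{1/2}\,Q_0Q_1\cdots Q_sQ_{s+1}\,D'^{\,1/2},
\]
where $D$ and $D'$ are the diagonal matrices of the two marginals.

Let $r=\lceil He^{2s}\rceil$. For $1\le i\le s$, truncating the singular value decomposition gives $Q_i=Q_i'+E_i$, where $Q_i'$ has rank at most $r$ and $\|E_i\|_{\rm op}\le\sqrt{H/r}\le e^{-s}$. Then
\[
Q_1\cdots Q_s=\sum_{i=1}^sE_1\cdots E_{i-1}\,Q'_i\,Q_{i+1}\cdots Q_s\ +\ E_1\cdots E_s .
\]
The sum has rank at most $sr=e^{O(s)}$, and the last term has operator norm at most $e^{-s^2}$. Since $\|D^{1/2}\|_2=1$ and $\|D'^{\,1/2}\|_{\rm op}\le1$, dropping that term changes the joint distribution by at most $e^{-s^2}$ in $\|\cdot\|_2$.
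\end{proof}

\section{Computability}\label{comp}

A \emph{matrix product of width $r$} is a function presented as $F(u)=M_1(u_1)\cdots M_k(u_k)$. Here the matrices have rational entries and at most $r$ rows and columns, the $M_1(a)$ are rows, and the $M_k(a)$ are columns. Widths add under sums and multiply under pointwise products. The indicator of a set recognized by a deterministic automaton with $r$ states has width $r$.

The sum over $u$ of a pointwise product of matrix products is computed by multiplying matrices of the form $\sum_aM_j(a)\otimes M'_j(a)$. (If the two products run in opposite directions, transpose one of them.) We call this \emph{contraction}. For a bounded number of factors it takes polynomial time.

The next proposition is the compression procedure of \cite{Os}, with control of the bit lengths.

\begin{proposition}\label{round}
Given a matrix product $F$ on $\A^k$, an integer $r\ge1$ and $\tau\in(0,1)$, one can compute a matrix product $\tilde F$ of width $r$ with
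\[
\|F-\tilde F\|_2\le\sqrt k\,\eta+\tau,
\]
where $\eta$ is the largest $\|\cdot\|_2$-distance from an unfolding of $F$ to the matrices of rank at most $r$. The time is polynomial in $r$, $\log(1/\tau)$ and the input size. The output size is polynomial in $k$, $r$ and $\log((2+\|F\|_2)/\tau)$.
\end{proposition}

\begin{proof}
We build matrices $U_j$ with at most $r$ orthonormal columns and with rows indexed by $\A^j$, starting from $U_0=(1)$. Given $U_{j-1}$, let $V_j=(U_{j-1}\otimes I)^TF^{(j)}$, where $I$ is the identity on $\mathbb R^\A$. This matrix has $d\le r|\A|$ rows, and is within $\eta$ of a matrix of rank at most $r$. Compute $G=V_jV_j^T$ by contraction.

Apply Jacobi's method to $G$, each time using a plane rotation with rational entries which at least halves the largest off-diagonal entry. Each rotation multiplies the squared off-diagonal norm by at most $1-d^{-2}$. We thus find a rational orthogonal matrix which reduces this norm to $\tau'=\tau^2/(4kr)$. Both the number of rotations and their precision are polynomial in $d$ and $\log((2+\|G\|_2)/\tau')$.

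Let $O_j$ consist of the $r$ columns of this matrix giving the largest diagonal entries (all columns, if $d\le r$), and put $U_j=(U_{j-1}\otimes I)O_j$. The $r$ largest eigenvalues of $G$ sum to at least $\|V_j\|_2^2-\eta^2$, so
\[
\|V_j\|_2^2-\|O_j^TV_j\|_2^2\le\eta^2+r\tau' .
\]
The matrices $O_j^TV_j$ and $V_{j+1}$ have the same entries. Summing over $j$ shows that the orthogonal projection $U_{k-1}U_{k-1}^TF^{(k-1)}$ is within $\sqrt k\,\eta+\tau/2$ of $F$. It is a matrix product built from $O_1,\dots,O_{k-1}$ and $U_{k-1}^TF^{(k-1)}$. Round this last matrix to within $\tau/2$.
\end{proof}

We also need to perturb an eigenvalue without assuming a spectral gap.

\begin{proposition}\label{spectral}
Let $\|\cdot\|$ be an operator norm. Suppose that $\|B\|\le1$, that $Y$ has rank at most $r$, and that $\|Y-B\|\le\epsilon\le1/(20r)$. Then $\lambda(Y)\le1+\epsilon$. If $\lambda(B)=1$, then also $\lambda(Y)\ge1-40r\epsilon\log(4r)$.
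\end{proposition}

\begin{proof}
The first claim is clear. Let $N=\lfloor1/(20r\epsilon)\rfloor$. For $k\le N(r+1)$ we have $\|Y^k-B^k\|\le(1+\epsilon)^k-1<1/9$. If $\lambda(B)=1$, it follows that $8/9<\|Y^k\|<10/9$.

Suppose that $\lambda(Y)^N\le1/(4r)$. Having rank at most $r$, the matrix $Y^N$ is annihilated by a polynomial $x\prod_{i=1}^r(x-\theta_i)$ with $|\theta_i|\le1/(4r)$. The absolute values of its non-leading coefficients sum to at most $e^{1/4}-1<0.3$. So $\|Y^{N(r+1)}\|<1/3$, a contradiction. Thus $\lambda(Y)>(4r)^{-1/N}\ge1-N^{-1}\log(4r)$.
\end{proof}

\begin{theorem}\label{main}
Let $\Phi$ be a n.n. interaction with WSM on a strongly irreducible n.n. $\zz^2$-SFT $X$, and let $\mu$ be its Gibbs state. There are constants $C,J$ and a deterministic algorithm which, given $n$ and the values of $\Phi$ to within $2^{-Cn}$, computes $P$ and $h(\mu)$ to within $2^{-n}$ in at most $J^{\sqrt n}$ steps. The constants and the algorithm depend only on $X$, $C_0$, $\gamma$ and an upper bound for $|\Phi|$.
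\end{theorem}

In the terminology of \cite{MP1}, if $\Phi$ is $\{r_n\}$-computable then $P$ is $\{J^{\sqrt n}+Br_{Cn}\}$-computable for a constant $B$. The bound obtained there is $\{J^n+Br_{Cn}\}$.

\begin{proof}
We may assume that $n$ is large. Take $t=b=0^\zz$. By Theorem~\ref{strips}, there is a power of two $m$, with $n\le m=O(n)$, such that $(\log\lambda_{2m}-\log\lambda_m)/m$ is within $2^{-n-1}$ of $P$. Let $s=\lceil\sqrt{C_1m}\rceil$, where $C_1\ge2$ is a large constant. Let $r=e^{O(s)}$ be an integer at least as large as the rank in Theorem~\ref{rank}. Every step below takes time polynomial in $m$ and $r$.

\smallskip\noindent\emph{Partition functions.}
Let $R_0=[0,1]^2$. Obtain $R_{i+1}$ from $R_i$ by doubling the width and the height alternately, ending with $[0,2m]^2$. Let $k_i=|\Fr(R_i)|$, and note that $\sum_ik_i=O(m)$. We compute matrix products $\tilde F_i$ of width $r$, and bound the errors
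\[
\epsilon_i=\|\tilde F_i-F_{R_i}\|_1/Z(R_i).
\]
Knowing $\Phi$ to $O(s^2)=O(n)$ digits, we can achieve $\epsilon_0\le e^{-s^2}$.

The rectangle $R_{i+1}$ is the union of two translates $R'$ and $R''$ of $R_i$, which share a side. Every locally admissible filling of a globally admissible frame is globally admissible, so
\begin{equation}\label{merge}
F_{R_{i+1}}(u)=\mathbf 1\big[u\in\Lg_{\Fr(R_{i+1})}(X)\big]\sum_vF_{R'}\big((uv)|_{\Fr(R')}\big)\,F_{R''}\big((uv)|_{\Fr(R'')}\big).
\end{equation}
Here $v$ ranges over configurations on the common side without its endpoints. Let $G$ be the right side of \eqref{merge} with $\tilde F_i$ in place of both factors.

To compute $G$, cut both matrix products at the endpoints of the common side. Fix the symbols there, and the boundedly many matrix indices at the cuts. The sum over $v$ is then a contraction, and the remaining factors are matrix products on consecutive arcs of $\Fr(R_{i+1})$. Summing over the fixed data and using Proposition~\ref{automaton}, we obtain $G$ as a matrix product of width $r^{O(1)}$. Let $\tilde F_{i+1}$ be the result of applying Proposition~\ref{round} to $G$ with $\tau=2^{-m^3}$.

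Strong irreducibility gives $Z(R_i)^2\le e^{O(k_i)}Z(R_{i+1})$: erase the sites within distance $L$ of the common side, and join what is left. As long as $\epsilon_i\le1$, we therefore have
\[
\|G-F_{R_{i+1}}\|_1\le3\epsilon_iZ(R_i)^2\le e^{O(k_i)}\epsilon_iZ(R_{i+1}).
\]
By Theorem~\ref{rank}, Proposition~\ref{round} applies with $\eta\le(e^{O(k_i)}\epsilon_i+e^{-s^2})Z(R_{i+1})$. Also $\tau\le e^{-s^2}Z(R_{i+1})$, because $|\log Z(R_{i+1})|=O(m^2)$. Passing from $\|\cdot\|_2$ back to $\|\cdot\|_1$ costs a factor $|\A|^{k_{i+1}/2}$. Altogether,
\[
\epsilon_{i+1}+e^{-s^2}\le e^{O(k_i)}(\epsilon_i+e^{-s^2}).
\]
Since $\sum_ik_i=O(m)$, every $\epsilon_i$ is at most $\epsilon:=e^{C_2m-s^2}$, where $C_2$ does not depend on $C_1$. The bound on output size in Proposition~\ref{round} keeps all bit lengths polynomial in $m$ and $r$.

\smallskip\noindent\emph{Eigenvalues.}
Let $k\in\{m,2m\}$. For each seam of $T_k$, let $\C$ be the set of columns which lie with it on a closed path of at most $2\ell$ steps. By Proposition~\ref{seams}(1), $\C$ is empty or a component, and every component arises in this way. Guessing the closed path row by row, and then applying the subset construction, gives a deterministic automaton with $O(1)$ states which recognizes $\C$.

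Suppose that $\C$ is a component, and let $B$ be the restriction of $T_k$ to it. For $c,d\in\C$, the entry $B^k(c,d)$ is the value of $F_{[0,k]^2}$ on the frame with sides $c,d$ and with $0$s on the top and bottom. Let $Y(c,d)$ be our approximation to this value. Cutting the matrix product in the top side gives a factorization $Y=UV$ of inner dimension at most $r$. We compute $VU$ by contraction. We then find $\lambda(Y)=\lambda(VU)$ to within $2^{-m^3}$ from the characteristic polynomial, which takes polynomial time \cite{Pan}.

Use the supremum norm on $\mathbb R^\C$ weighted by the Perron eigenvector of $B$. In the corresponding operator norm, $\|B^k\|=\lambda(B)^k\le\lambda_k^k$. By Proposition~\ref{seams}(2) and (4),
\[
\|Y-B^k\|\le e^{O(m)}\epsilon\,Z([0,k]^2)\le e^{O(m)}\epsilon\,\lambda_k^k .
\]
Apply Proposition~\ref{spectral} to $B^k/\lambda_k^k$ and $Y/\lambda_k^k$. It shows that the largest $\lambda(Y)$, over all seams, equals $\lambda_k^k$ up to a relative error of $r^2e^{O(m)}\epsilon$. For large $C_1$ this is less than $e^{-m}$, and we obtain $P$ to within $2^{-n}$.

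\smallskip\noindent\emph{Entropy.}
Since $h(\mu)=P-\int f\,d\mu$, it remains to find the marginal of $\mu$ on $\{0,e_1,e_2\}$. By WSM, this is within $O(e^{-\gamma m})$ of the marginal of $\Lambda^0_S$, where $S$ is the interior of $[-m,m]^2$ and the boundary is all $0$s.

Each probability in the latter marginal is a ratio of two sums of products of four translates of $F_{[0,m]^2}$. Both sums can be approximated by contracting along the four common sides, with error $O(\epsilon)Z([0,m]^2)^4$. By strong irreducibility, the denominator is at least $e^{-O(m)}Z([0,m]^2)^4$. Increasing $m$ and $C_1$ by constant factors gives the required accuracy.
\end{proof}

\section{Lower bounds}\label{lower}

The rank in Theorem~\ref{rank} is optimal up to the constant in the exponent. Consider the Ising model at a nonzero inverse temperature, on $R=[0,k]^2$, and the unfolding whose rows are indexed by the bottom side. Fixing the vertical sides selects a square submatrix of order $2^{k-1}$. It is a product of $k$ transfer matrices, each with least singular value at least $e^{-O(k)}$. Since $Z(R)\le e^{O(k^2)}$, rank $2^{k-1}$ is needed when $s$ is a large multiple of $k$.

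We now give evidence that no other method does better. A \emph{tiling system} is a finite set of Wang tiles together with a prescribed color for each side of a square. Let $N_k$ be the number of tilings of the $k\times k$ square with these boundary colors. Transfer matrices compute $N_k$ in time $2^{O(k)}$.

\begin{theorem}\label{hard}
For every tiling system there is a uniformly bounded family of n.n. interactions $\Phi_{\delta,\eta}$ on a full shift, all with $q\le1/2$, with the following property. For $k\ge2$, one can compute $N_k$ in time polynomial in $k$ from $O(k^2)$ digits of the pressure at $2k^2$ rational points $(\delta,\eta)$, each of bit length $O(k^2)$.
\end{theorem}

The weights $e^{-\Phi_{\delta,\eta}}$ below are polynomials in $\delta$ and $\eta$, and the whole family shares the same WSM constants. So if $J^{\sqrt n}$ in Theorem~\ref{main} could be replaced by $2^{o(\sqrt n)}$, even under the hypothesis of \cite{MP1}, then $N_k$ could be computed in time $2^{o(k)}$ for every tiling system. A bound polynomial in $n$ would imply $\mathrm{EXP}=\mathrm{NEXP}$, because for a suitable system it is NEXP-complete to decide whether $N_k>0$ when $k$ is given in binary \cite{GI}. This says nothing about any single number such as $h(\mathcal H)$.

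\begin{proof}
We first form a new tile set $\T$, with an extra color called blank. Give each tile a horizontal type (left, middle or right) and a vertical type (bottom, middle or top). A side which faces outward according to these types must have the prescribed color, and is recolored blank. The other east and west sides also record the vertical type, and the other north and south sides record the horizontal type.

Each nonblank side carries a bit as well. A bottom left tile has a $1$ on its east side only, and a top right tile has a $1$ on its south side only. Any other tile has no $1$s, or $1$s on exactly its west and north sides, or $1$s on exactly its south and east sides.

A \emph{patch} is a finite arrangement of tiles, connected across nonblank sides, in which every nonblank side is matched. The types force a patch to be a rectangle. The $1$s form a staircase joining two opposite corners, which forces it to be a square. So there are exactly $N_k$ patches of side $k$ for each $k\ge2$, and no others.

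Identify the colors with elements of a group $G=(\zz/2\zz)^j$, with blank as $0$, and let $\chi_g(a)=(-1)^{g\cdot a}$. The alphabet is $\A=G^4$, with one coordinate for each side. Define $\Phi_{\delta,\eta}$ by giving sites and edges the weights
\[
1+\sum_{\tau\in\T}\omega_\tau\prod_{i=1}^4\chi_{\tau_i}(a_i)\qquad\text{and}\qquad1+\theta\sum_{g\ne0}\chi_g(a)\chi_g(a').
\]
Here $\tau_1,\dots,\tau_4$ are the colors of $\tau$, and $a,a'$ are the two coordinates facing the edge. We put $\omega_\tau=\delta\eta$ for bottom left tiles and $\omega_\tau=\delta$ for the others. Fix a rational $\theta\in(0,1)$ so small that the edge weights are positive and $q\le1/2$. Let $0\le\eta\le1$ and $0\le\delta\le\delta_0$, where $\delta_0\le\theta^2/(8(4e|\T|)^2)$ is a fixed positive rational.

Expand the product of the weights in a box with free boundary, and average over all symbols. By orthogonality of characters, the surviving terms correspond to collections of disjoint patches. A patch of side $k$ has weight $\eta\delta^{k^2}\theta^{2k(k-1)}$. Put
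\[
H(\delta)=\sum_{k\ge2}N_k\theta^{2k(k-1)}\delta^{k^2}.
\]
We claim that
\begin{equation}\label{dilute}
P=\log|\A|+\eta H(\delta)+O(\eta^2).
\end{equation}
Give each square $Q$ of side $k$ the weight $z_Q=\eta N_k\theta^{2k(k-1)}\delta^{k^2}\le\eta2^{-k^2}$. Select squares independently, with probabilities $z_Q/(1+z_Q)$. The sum over collections of disjoint patches is $\prod_Q(1+z_Q)$ times the probability that no two selected squares overlap. By Harris's inequality, this probability is at least $\prod(1-z_Qz_{Q'})$, taken over overlapping pairs. The logarithm of this product is $O(\eta^2)$ per site, and \eqref{dilute} follows.

Let $d=k^2$. The coefficient of $\delta^i$ in $H$ is at most $|\T|^i$. So on $[0,\delta_0]$, the function $H$ is within $2(|\T|\delta_0)^{2d}$ of its Taylor polynomial of degree $2d-1$. Lagrange interpolation at the points $i\delta_0/(2d)$, $1\le i\le2d$, expresses the coefficient of $\delta^d$ in this polynomial as a linear combination of its values. The absolute values of the multipliers sum to at most $(4e)^{2d}\delta_0^{-d}$.

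Using the values of $H$ instead thus causes an error of at most $2(\theta^2/8)^d\le\theta^{2d}/4$. By \eqref{dilute}, with $\eta=2^{-C'd}$ for a large constant $C'$, $O(d)$ digits of the pressure give these values accurately enough to keep the total error below $\theta^{2d}/2$. The coefficient is $N_k\theta^{2k(k-1)}$, so this determines $N_k$.
\end{proof}

\section{Examples}\label{examples}

In each example we assume that $n$ digits of the parameters can be found in time $2^{O(\sqrt n)}$. All the underlying SFTs are strongly irreducible.

\medskip
1. \emph{Hard-core model.} Exponential strong spatial mixing holds for activities $a<2.538$ \cite{SSSY}, so Theorems~\ref{strips} and~\ref{main} apply. The range in \cite{MP1} is $a<p_c/(1-p_c)$, which is numerically about $1.46$. Taking $a=1$, we find that $n$ digits of the hard square entropy $h(\mathcal H)$ can be computed in time $2^{O(\sqrt n)}$.

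\medskip
2. \emph{Checkerboards.} Proper $k$-colorings of $\zz^2$ have exponential strong spatial mixing for $k\ge6$ \cite{GJMP}. Both theorems therefore apply to their topological entropy. The range in \cite{MP1} is $k\ge12$.

\medskip
3. \emph{Ferromagnets.} The Ising ferromagnet has WSM at every temperature when the external field is nonzero \cite{SS}, so both theorems apply. The $k$-state Potts ferromagnet has WSM for $\beta<\beta_c=\log(1+\sqrt k)$ \cite{Al,BD}. Planar duality gives $P(\beta)=P(\beta^*)+\log((e^\beta-1)^2/k)$, where $(e^\beta-1)(e^{\beta^*}-1)=k$. So $n$ digits of the Potts pressure can be computed in time $2^{O(\sqrt n)}$ for every $\beta\ne\beta_c$. This improves the bound $2^{O(n)}$ of \cite{ABMP}.

\medskip
4. \emph{Failure without mixing.} Consider the Ising antiferromagnet with zero field and $2\beta>\log3$, and let $t=b$ be an alternating row. Reversing the spins on one sublattice gives the ferromagnet, with boundary rows $++$ for even $n$ and $+-$ for odd $n$. Let $a_n^{++}$ and $a_n^{+-}$ be the corresponding values of $\log\lambda_n$, which we may compute from cylinders of circumference $N\to\infty$.

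The row-to-row transfer matrix of the ferromagnet is positive semidefinite, so $a^{++}_{n-1}+a^{++}_{n+1}\ge2a^{++}_n$. Every $+-$ configuration has a contour winding around the cylinder, and there are $O(n3^j)$ such contours of length $j\ge N$. Reversing the spins above the contour gives $a^{+-}_n\le a_n^{++}-(2\beta-\log3)$. Hence for odd $n$,
\[
(\log\lambda_{n+1}-\log\lambda_n)-(\log\lambda_n-\log\lambda_{n-1})\ge2(2\beta-\log3)>0,
\]
and the differences do not converge.

\medskip
We do not know whether uniqueness of the Gibbs state alone forces the differences to converge. We also leave open whether Theorem~\ref{main} extends to the hard-core model at large activity, where \cite{ABMP} gives time $2^{O(n)}$.

\begin{thebibliography}{99}
\bibitem{ABMP} S. Adams, R. Brice\~no, B. Marcus and R. Pavlov, \emph{Representation and poly-time approximation for pressure of $\zz^2$ lattice models in the non-uniqueness region}, arXiv:1508.06590.
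\bibitem{AB} M. Aizenman and D. Barsky, \emph{Sharpness of the phase transition in percolation models}, Comm. Math. Phys. 108 (1987).
\bibitem{Al} K. Alexander, \emph{On weak mixing in lattice models}, Probab. Theory Related Fields 110 (1998).
\bibitem{AKLV} I. Arad, A. Kitaev, Z. Landau and U. Vazirani, \emph{An area law and sub-exponential algorithm for 1D systems}, arXiv:1301.1162.
\bibitem{Ba} R. Baxter, \emph{Variational approximations for square lattice models in statistical mechanics}, J. Stat. Phys. 19 (1978).
\bibitem{BD} V. Beffara and H. Duminil-Copin, \emph{The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$}, Probab. Theory Related Fields 153 (2012).
\bibitem{vdBM} J. van den Berg and C. Maes, \emph{Disagreement percolation in the study of Markov fields}, Ann. Probab. 22 (1994).
\bibitem{Br} R. Brice\~no, \emph{The topological strong spatial mixing property and new conditions for pressure approximation}, arXiv:1411.2289.
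\bibitem{Ch} Y. Chan, \emph{Series expansions from the corner transfer matrix renormalization group method: the hard squares model}, J. Phys. A 45 (2012).
\bibitem{FFS} H. Fawzi, O. Fawzi and S. Scalet, \emph{A subpolynomial-time algorithm for the free energy of one-dimensional quantum systems in the thermodynamic limit}, Quantum 7 (2023).
\bibitem{GK} D. Gamarnik and D. Katz, \emph{Sequential cavity method for computing free energy and surface pressure}, J. Stat. Phys. 137 (2009).
\bibitem{GJMP} L. Goldberg, M. Jalsenius, R. Martin and M. Paterson, \emph{Improved mixing bounds for the anti-ferromagnetic Potts model on $\zz^2$}, LMS J. Comput. Math. 9 (2006).
\bibitem{GI} D. Gottesman and S. Irani, \emph{The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems}, Theory Comput. 9 (2013).
\bibitem{MaP} H. Manabe and F. Pan, \emph{CT-bMPS: Approximate tensor network contraction with boundary MPS on contraction trees}, arXiv:2610.06574.
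\bibitem{MP1} B. Marcus and R. Pavlov, \emph{Approximating entropy for a class of $\zz^2$ Markov random fields and pressure for a class of functions on $\zz^2$ shifts of finite type}, arXiv:1009.3063.
\bibitem{MP2} B. Marcus and R. Pavlov, \emph{An integral representation for topological pressure in terms of conditional probabilities}, arXiv:1309.1873.
\bibitem{MOS} F. Martinelli, E. Olivieri and R. Schonmann, \emph{For 2-D lattice spin systems weak mixing implies strong mixing}, Comm. Math. Phys. 165 (1994).
\bibitem{Me} M. Menshikov, \emph{Coincidence of critical points in percolation problems}, Soviet Math. Dokl. 33 (1986).
\bibitem{Os} I. Oseledets, \emph{Tensor-train decomposition}, SIAM J. Sci. Comput. 33 (2011).
\bibitem{Ott} S. Ott, \emph{A new perspective on the equivalence between weak and strong spatial mixing in two dimensions}, arXiv:2502.04117.
\bibitem{Pan} V. Pan, \emph{Solving a polynomial equation: some history and recent progress}, SIAM Rev. 39 (1997).
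\bibitem{Pa} R. Pavlov, \emph{Approximating the hard square entropy constant with probabilistic methods}, Ann. Probab. 40 (2012).
\bibitem{Ru} D. Ruelle, \emph{Thermodynamic Formalism}, Addison-Wesley, 1978.
\bibitem{SS} R. Schonmann and S. Shlosman, \emph{Complete analyticity for 2D Ising completed}, Comm. Math. Phys. 170 (1995).
\bibitem{SSSY} A. Sinclair, P. Srivastava, D. \v Stefankovi\v c and Y. Yin, \emph{Spatial mixing and the connective constant: optimal bounds}, Probab. Theory Related Fields 168 (2017).
\bibitem{WYZ} Y.-K. Wang, Y. Yin and S. Zhong, \emph{Approximate capacities of two-dimensional codes by spatial mixing}, arXiv:1401.4831.
\bibitem{Wa} T. Ward, \emph{Automorphisms of $\zz^d$-subshifts of finite type}, Indag. Math. 5 (1994).
\bibitem{Zb} S. Zbarsky, \emph{Asymptotically faster algorithm for counting self-avoiding walks and self-avoiding polygons}, arXiv:1903.04054.
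\end{thebibliography}
\end{document}
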